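\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist{topsep=5pt,itemsep=3pt,parsep=0pt,leftmargin=*}
\title{A Short Deterministic Proof of the\\Tail Packing Theorem for Reciprocal Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Meir and Moser asked whether the rectangles \(1/n\times1/(n+1)\), \(n\ge1\), fit without overlap in the unit square. Jiang recently proved, by an adaptive random construction, that for \(m\ge10^{1000}\) the rectangles with \(n\ge m\) fit in a square of area \(1/m\). We give a short deterministic proof, valid for \(m\ge10^{32}\). Each gap is filled by two nearly regular blocks of tiles, placed against its opposite sides. For a narrow gap, the pigeonhole principle supplies two tile sizes for which the blocks almost meet. A weighted perimeter of the empty space then stays small forever, and this leaves room for every tile. The proof has four steps and uses neither probability nor compactness. It applies equally to squares of side \(1/n\). The problem for the full sequence, starting at \(n=1\), is not settled here.
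\end{abstract}

\section*{Introduction}

The rectangles \(1/n\times1/(n+1)\), \(n\ge1\), have total area one, and Meir and Moser \cite{MM} asked whether they can be packed into the unit square. Zhu and Jo\'os \cite{ZJ} packed the first \(1.35\times10^{11}\) of them. For \(1/2<t<1\), Tao \cite{Tao} showed that every sufficiently late tail of the squares of side \(n^{-t}\) packs a square of equal area, and remarked that his argument did not seem to reach \(t=1\). Kislovskiy, Lerner and Senkevich \cite{KLS} obtained conditional results at \(t=1\) with their Slack-Pack algorithm. Jiang \cite{Jiang} then proved the tail theorem for the Meir--Moser rectangles unconditionally, using randomized gap sizes and tile assignments, martingale estimates, and a compactness limit.

This paper gives an elementary proof of Jiang's theorem. Several ingredients come from earlier work. Finding a wide gap by comparing the area of the empty space with its perimeter is the method of Chalcraft \cite{Chalcraft}, W\"astlund \cite{Wastlund} and Tao. The near-lattice block of Section~\ref{sec:block} is Tao's \cite[Section~3]{Tao}. Refilling a gap so as to leave much thinner gaps is central to \cite{KLS,Jiang}, and the way we charge end gaps to the short side of their parent has a counterpart in \cite[Section~3]{Jiang}. The new ingredient is to fill a gap from both sides, with two tile sizes, so that the leftover space has almost no more weighted perimeter than the gap had. Everything we use is proved below.

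\tableofcontents

\section{The theorem, notation, and stage parameters}\label{sec:main}

\begin{theorem}[Jiang's tail packing theorem, with \(m_0=10^{32}\)]\label{thm:main}
Let \(m\ge10^{32}\) be an integer. The square \([0,m^{-1/2}]^2\) contains axis-parallel copies of all the rectangles \(1/n\times1/(n+1)\), \(n\ge m\), with pairwise disjoint interiors. These copies cover the square up to a set of measure zero.
\end{theorem}

The exact value of the shorter side plays no role, so we prove the following statement.

\begin{theorem}[Rectangles and squares]\label{thm:general}
Suppose that \(1/(n+1)\le h_n\le1/n\) for all \(n\). Let \(R_n\) be a \(1/n\times h_n\) rectangle, and put \(A_N=\sum_{n\ge N}h_n/n\). For every integer \(m\ge10^{32}\), a square of area \(A_m\) contains axis-parallel copies of all \(R_n\), \(n\ge m\), with pairwise disjoint interiors. These copies cover the square up to a set of measure zero.
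\end{theorem}

For \(h_n=1/(n+1)\) we have \(A_m=1/m\), which gives Theorem~\ref{thm:main}. The choice \(h_n=1/n\) gives the case \(t=1\) of Tao's statement. We call the \(R_n\) \emph{tiles}. Both of their sides are nonincreasing in \(n\), and comparison with telescoping sums gives
\begin{equation}\label{eq:area}
\frac1N\le A_N\le\frac2N\qquad(N\ge2).
\end{equation}

\subsection{Proof overview: four steps}

The tiles are placed in stages. Stage \(N\), for \(N=m,2m,4m,\dots\), places those with \(N\le n<2N\). The empty space is always a finite union of rectangles. Each has a weight, equal to its longer side plus three times its shorter side, and the aim is to keep the total weight below \(1/2000\).

\begin{enumerate}[label=\textbf{Step \arabic*.}]
\item \textbf{Build a block.} Tiles of nearly equal size form an array with only tiny interior holes (Section~\ref{sec:block}).
\item \textbf{Fill a gap with two blocks.} If two facing blocks almost meet, the seam between them is about as long as the gap and much thinner. The total weight hardly increases (Section~\ref{sec:fill}).
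\item \textbf{Choose the two sizes.} While most sizes remain in stock, some pair of them matches the width of any given narrow gap (Section~\ref{sec:match}).
\item \textbf{Complete the stage and iterate.} Since the weight is small, narrow gaps have little area. They therefore use few tiles, so Step~3 applies, and there are wide gaps to receive the other tiles. A stage adds at most \(100N^{-1/5}\) to the weight, and these increments are summable (Sections~\ref{sec:stage} and~\ref{sec:end}).
\end{enumerate}

\subsection{Boxes, dissections, and weight}

A \emph{box} is a closed axis-parallel rectangle that is still empty. Its \emph{length} \(\ell\) is its longer side and its \emph{width} \(w\) is its shorter side. We rotate and reflect boxes freely when choosing coordinates. To \emph{dissect} a region is to write it as a finite union of axis-parallel rectangles with pairwise disjoint interiors. Rectangles of area zero may appear in such a list, and are discarded.

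The \emph{weight} of a box is
\[
\Phi(B)=\ell+3w,
\]
and the weight \(\Phi(\mathcal F)\) of a family is the sum of the weights of its members. Two immediate facts will be used repeatedly.
\begin{enumerate}[label=(W\arabic*)]
\item A box with sides \(c\) and \(d\), in either order, has weight at most \(c+3d\).
\item A family \(\mathcal F\) of boxes of width at most \(K\) has total area at most \(K\Phi(\mathcal F)\).
\end{enumerate}

\subsection{Stage parameters and size classes}

Fix an integer \(N\ge10^{32}\). \textbf{From here to the end of Section~\ref{sec:stage}, all lengths are measured in units of \(1/N\).} Put
\[
M=\lfloor N^{1/5}\rfloor\ge10^6,\qquad T=M^2.
\]
For \(N\le n<2N\), the longer side of \(R_n\) is now \(N/n\in(\frac12,1]\), and the shorter side differs from it by less than \(1/N\).

We divide these \(N\) tiles into \(T\) \emph{classes}. For an integer \(t\) with \(T<t\le2T\), class \(t\) consists of the tiles with
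\[
\frac{t-1}{2T}<\frac Nn\le\frac t{2T},
\]
and its \emph{size} is \(a=t/(2T)\in(\frac12,1]\). Its indices are the integers in an interval of length \(2TN/(t(t-1))>N/(2T)\). Hence
\begin{equation}\label{eq:stock}
\text{every class contains at least }\frac N{2T}-1\text{ tiles.}
\end{equation}

A \emph{dummy} of size \(a\) is an \(a\times a\) square, used as a temporary placeholder when a class runs out. A \emph{piece of size \(a\)} is such a dummy or a tile from the class of size \(a\). Since \(1/(2T)+1/N\le1/T\),
\begin{equation}\label{eq:sides}
\text{both sides of a piece of size \(a\) lie in }[a-M^{-2},\,a].
\end{equation}
Any set of pieces of size \(a\) can be listed so that both sides are nonincreasing: take the dummies first, and then the tiles in order of index.

\section{Near-lattice blocks}\label{sec:block}

\textbf{Step 1.} In Tao's block, each tile touches its neighbours in its row and in its column, and four adjacent tiles surround a small hole in pinwheel fashion. No area may be lost, so we first check that such a pattern is an exact dissection.

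\begin{lemma}[Pinwheel dissection]\label{lem:pinwheel}
Let \(x_{ij}\) \((0\le i\le P,\ 1\le j\le Q)\) and \(y_{ij}\) \((1\le i\le P,\ 0\le j\le Q)\) be real numbers such that \(X,Y>0\) and
\[
\begin{aligned}
&0=x_{0j}\le x_{1j}\le\dots\le x_{Pj}=X, &\qquad& x_{i,j+1}\le x_{ij},\\
&0=y_{i0}\le y_{i1}\le\dots\le y_{iQ}=Y, && y_{ij}\le y_{i+1,j}.
\end{aligned}
\]
Then \([0,X]\times[0,Y]\) is dissected by the following cells and holes:
\[
\begin{aligned}
C_{ij}&=[x_{i-1,j},x_{ij}]\times[y_{i,j-1},y_{ij}] &\qquad&(1\le i\le P,\ 1\le j\le Q),\\
H_{ij}&=[x_{i,j+1},x_{ij}]\times[y_{ij},y_{i+1,j}] &&(1\le i<P,\ 1\le j<Q).
\end{aligned}
\]
\end{lemma}

\begin{proof}
All cells and holes are closed subsets of the rectangle. It therefore suffices to show that a point \((x,y)\) of the rectangle, with \(x\) different from every \(x_{ij}\) and \(y\) different from every \(y_{ij}\), lies in exactly one of them. Put
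\[
\xi_{ij}=\mathbf1_{\{x<x_{ij}\}},\qquad \eta_{ij}=\mathbf1_{\{y<y_{ij}\}},\qquad
D_{ij}=\eta_{ij}-\eta_{i,j-1},\qquad E_{ij}=\eta_{i+1,j}-\eta_{ij}.
\]
At \((x,y)\), the indicator of \(C_{ij}\) is \((\xi_{ij}-\xi_{i-1,j})D_{ij}\), and that of \(H_{ij}\) is \((\xi_{ij}-\xi_{i,j+1})E_{ij}\). We have \(\xi_{0j}=0\), \(\xi_{Pj}=1\), \(\sum_jD_{Pj}=1\), \(E_{i0}=E_{iQ}=0\), and \(D_{i+1,j}-D_{ij}=E_{ij}-E_{i,j-1}\). Summation by parts, first in \(i\) and then in \(j\), gives
\[
\begin{aligned}
\sum_{i=1}^P\sum_{j=1}^Q(\xi_{ij}-\xi_{i-1,j})D_{ij}
&=1-\sum_{i=1}^{P-1}\sum_{j=1}^Q\xi_{ij}(E_{ij}-E_{i,j-1})\\
&=1-\sum_{i=1}^{P-1}\sum_{j=1}^{Q-1}(\xi_{ij}-\xi_{i,j+1})E_{ij}.
\end{aligned}
\]
So the indicators of the cells and holes sum to one.
\end{proof}

\begin{lemma}[One block]\label{lem:block}
Let \(1\le p,q\le2M\) be integers, and let \(pq\) pieces of size \(a\) be given. The rectangle \([0,pa]\times[0,qa]\) can be dissected into
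\begin{enumerate}[label=\textup{(\roman*)}]
\item the given pieces;
\item a \emph{fringe} of \(p+1\) rectangles of height at most \(2/M\), whose top sides subdivide the top side of the block;
\item boxes of width at most \(2/M\) and total weight at most \(qa+8pq/M\).
\end{enumerate}
\end{lemma}

\begin{proof}
Assign the \(p\) largest pieces to row \(1\), the next \(p\) to row \(2\), and so on, and order each row increasingly. Let \(u_{ij}\) and \(v_{ij}\) be the longer and shorter sides of the \(i\)th piece in row \(j\). Then \(u_{i,j+1}\le u_{ij}\) and \(v_{ij}\le v_{i+1,j}\). Define
\[
x_{ij}=\sum_{r=1}^iu_{rj}\quad(0\le i\le p,\ 1\le j\le q),\qquad
y_{ij}=\sum_{r=1}^jv_{ir}\quad(1\le i\le p,\ 0\le j\le q).
\]
By \eqref{eq:sides} and \(p,q\le2M\),
\begin{equation}\label{eq:drift}
ia-\frac2M\le x_{ij}\le ia,\qquad ja-\frac2M\le y_{ij}\le ja.
\end{equation}
Add one row and one column by setting
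\[
x_{i,q+1}=x_{iq}\ \ (i\le p),\qquad x_{p+1,j}=pa,\qquad
y_{p+1,j}=y_{pj}\ \ (j\le q),\qquad y_{i,q+1}=qa.
\]
Lemma~\ref{lem:pinwheel} now applies with \(P=p+1\) and \(Q=q+1\).

The cells \(C_{ij}\) with \(i\le p\) and \(j\le q\) are copies of the given pieces. By \eqref{eq:drift}, the \(p+1\) cells \(C_{i,q+1}\) form a fringe as in (ii). The \(q\) remaining cells \(C_{p+1,j}\) have horizontal sides at most \(2/M\), and their vertical sides sum to at most \(qa\). By (W1), their total weight is at most \(qa+6q/M\). The holes with \(i=p\) have area zero. Each of the other \((p-1)q\) holes has both sides at most \(2/M\), and so has weight at most \(8/M\). Adding these bounds proves (iii).
\end{proof}

\section{Two facing blocks and their weight budget}\label{sec:fill}

\textbf{Step 2.} A block has a flat bottom and a ragged top. We turn the ragged sides of two blocks toward each other, so that the length of the box is counted only once in the weight of the space between them.

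We say that class sizes \(a,b\), possibly equal, and an integer \(q\ge1\) \emph{fit} a width \(w\) if
\begin{equation}\label{eq:fit}
0\le g:=w-q(a+b)\le\min\left\{2,\frac{10q}M\right\}.
\end{equation}

\begin{lemma}[Filling a box]\label{lem:fill}
Let \(B\) be a box with \(6\le w\le\ell\le M\), and suppose that \(a,b,q\) fit \(w\). Put
\[
p=\lfloor\ell/a\rfloor,\qquad p'=\lfloor\ell/b\rfloor,\qquad k=(p+p')q.
\]
Then \(k\le4\ell w\le4M^2\). Given any \(pq\) pieces of size \(a\) and any \(p'q\) further pieces of size \(b\), we can dissect \(B\) into these \(k\) pieces and boxes of width at most \(3\), whose total weight is at most
\[
\Phi(B)+\frac{64k}M.
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\filldraw[fill=gray!40] (0,1.15)--(2.3,1.15)--(2.3,1.22)--(4.6,1.22)--(4.6,1.29)--(7,1.29)--(7,1.36)--(9.2,1.36)--(9.2,1.45)--(10,1.45)--(10,1.6)--(9,1.6)--(9,1.69)--(6,1.69)--(6,1.78)--(3,1.78)--(3,1.87)--(0,1.87)--cycle;
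\draw (0,0) rectangle (10,3.3);
\draw (9.2,0)--(9.2,1.45);
\draw (9,1.6)--(9,3.3);
\node at (4.6,0.6) {\(q\) rows of pieces of size \(a\)};
\node at (4.6,2.6) {\(q\) rows of pieces of size \(b\)};
\node at (1.2,1.5) {\small seam};
\node at (9.6,0.7) {\small end};
\node at (9.5,2.45) {\small end};
\node[below] at (5,0) {\(\ell\)};
\node[left] at (0,1.65) {\(w\)};
\end{tikzpicture}
\caption{The dissection in Lemma~\ref{lem:fill}, not to scale. The thin boxes of Lemma~\ref{lem:block}(iii) are not shown.}\label{fig:fill}
\end{figure}

\begin{proof}
Since \(a,b\in(\frac12,1]\), we have \(6\le p,p'\le2\ell\) and \(q\le w\). This gives \(k\le4\ell w\) and allows us to apply Lemma~\ref{lem:block}. Write \(B=[0,\ell]\times[0,w]\). Put one block in \([0,pa]\times[0,qa]\), and put the other upside down in \([0,p'b]\times[w-qb,w]\), as in Figure~\ref{fig:fill}. The unoccupied space has three parts.

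\emph{The seam.} This is the union of the two fringes and the strip \([0,\ell]\times[qa,w-qb]\), which has height \(g\). Cut it vertically at the right edge of every fringe rectangle. This produces at most \(p+p'+3\le\frac43(p+p')\) rectangles, whose horizontal sides sum to at most \(\ell\). Each has height at most \(g+4/M\), which by \eqref{eq:fit} is at most \(3\) and at most \(14q/M\). By (W1), their total weight is at most
\[
\ell+3\cdot\frac43(p+p')\cdot\frac{14q}M=\ell+\frac{56k}M.
\]

\emph{The ends.} These are \([pa,\ell]\times[0,qa]\) and \([p'b,\ell]\times[w-qb,w]\). Their horizontal sides are less than \(1\), so their total weight is at most \(qa+qb+6\le2w\).

\emph{The boxes of Lemma~\ref{lem:block}\textup{(iii)}.} These have width at most \(2/M\), and total weight at most \(qa+qb+8k/M\le w+8k/M\).

The three bounds add up to \(\ell+3w+64k/M\).
\end{proof}

\section{Matching a width by two classes}\label{sec:match}

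\textbf{Step 3.} Many narrow boxes may have the same width, and a single class cannot serve them all. There are, however, many \emph{pairs} of classes with a prescribed sum of sizes.

\begin{lemma}[Two available sizes]\label{lem:match}
Let \(6<w\le12\), and suppose that at most \(T/10\) classes are excluded. Then there are class sizes \(a,b\), neither of them excluded, and an integer \(q\ge1\) that fit \(w\).
\end{lemma}

\begin{proof}
Take \(q=\lfloor2w/3\rfloor\), so that \(4\le q\le8\) and \(3/2\le w/q<15/8\). The integer \(\sigma=\lfloor2Tw/q\rfloor\) satisfies \(3T\le\sigma<15T/4\). Thus, for every integer \(t\) with \(7T/4\le t<2T\), both \(t\) and \(\sigma-t\) lie in \((T,2T]\). There are \(\lfloor T/4\rfloor>T/5\) such integers, and each excluded class equals class \(t\) or class \(\sigma-t\) for at most two of them. So for some \(t\), neither class is excluded. Their sizes satisfy \(a+b=\sigma/(2T)\), and therefore
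\[
0\le w-q(a+b)<\frac q{2T}.
\]
This implies \eqref{eq:fit}.
\end{proof}

\section{Weight accounting for one stage}\label{sec:stage}

\textbf{Beginning Step 4.} Call a box \emph{wide} if its width is at least \(M/2\). A stage refills the narrow boxes of width greater than \(6\), and then puts all its remaining tiles in wide boxes.

\begin{proposition}[One stage]\label{prop:stage}
Let \(\mathcal F\) be a finite family of boxes with disjoint interiors and total area \(N^2A_N\). Suppose that each box is wide or has width at most \(12\), and that
\begin{equation}\label{eq:hyp}
\Phi(\mathcal F)+100N^{4/5}\le\frac N{2000}.
\end{equation}
Then the union of \(\mathcal F\) can be dissected into the tiles \(R_n\), \(N\le n<2N\), and a family \(\mathcal F'\) of boxes, each wide or of width at most \(6\), such that
\[
\Phi(\mathcal F')\le\Phi(\mathcal F)+100N^{4/5}.
\]
\end{proposition}

\begin{proof}
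\emph{Cutting.} Divide each \(\ell\times w\) box into \(\alpha\beta\) equal boxes with sides \(\ell/\alpha\) and \(w/\beta\), where \(\alpha=\lceil\ell/M\rceil\) and \(\beta=\lceil w/M\rceil\). By (W1), their total weight is at most
\[
\beta\ell+3\alpha w\le\ell+3w+\frac{4\ell w}M.
\]
The total area is at most \(2N\) by \eqref{eq:area}, so the total weight increases by at most \(8N/M\). It is still at most \(N/2000\), by \eqref{eq:hyp}. A side is either left whole or divided into parts longer than \(M/2\). Hence every box is still wide or of width at most \(12\), and all sides are now at most \(M\).

\emph{Filling the narrow boxes.} We apply Lemma~\ref{lem:fill}, with unused tiles as the pieces, to each box with \(6<w\le12\) in turn. By (W2), these boxes have total area at most \(12N/2000\). Since \(k\le4\ell w\), they consume at most \(48N/2000\) tiles altogether.

Before each filling, exclude the classes with fewer than \(4M^2\) unused tiles. By \eqref{eq:stock} and \(N\ge M^5\), an excluded class has already supplied at least
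\[
\frac N{2T}-1-4M^2\ge\frac N{4T}
\]
tiles. The number of excluded classes is therefore at most \(4T\cdot48/2000<T/10\). Lemma~\ref{lem:match} gives sizes that fit \(w\), and their classes contain enough unused tiles, even if they coincide, because \(k\le4M^2\). So every filling can be carried out. The new boxes have width at most \(3\), and afterwards every box is wide or has width at most \(6\).

\emph{Placing the remaining tiles.} As long as some class, of size \(a\) say, has an unused tile, choose a wide box and apply Lemma~\ref{lem:fill} to it with \(b=a\) and \(q=\lfloor w/(2a)\rfloor\). Condition \eqref{eq:fit} holds, because \(0\le g<2\) and \(q\ge\lfloor M/4\rfloor\ge M/5\). Use \(k\) unused tiles of the class. If fewer remain, use them all, make up the number with dummies, and then regard the places of the dummies as boxes. Each such box has width at most \(1\) and weight at most \(4\). Dummies are needed at most once per class, so there are at most \(4M^2T\le4N/M\) of them in all. Every filling places at least one tile, so the process is finite.

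It remains to bound the weight, and to check that a wide box exists whenever one is needed. After any number of the above fillings, at most \(N\) tiles and \(4N/M\) dummies have been used. The total weight therefore exceeds \(\Phi(\mathcal F)\) by at most
\[
\underbrace{\frac{8N}M}_{\text{cutting}}
+\underbrace{\frac{64}M\left(N+\frac{4N}M\right)}_{\text{fillings}}
+\underbrace{\frac{16N}M}_{\text{dummies}}
\le\frac{89N}M\le100N^{4/5}.
\]
By \eqref{eq:hyp} and (W2), the boxes of width at most \(6\) then have total area at most \(6N/2000\). The total area of all boxes is at least \(N^2A_{2N}\ge N/2\), since no tile with \(n\ge2N\) has been placed. So there is a box of width greater than \(6\), and it is wide. The process thus continues until all \(N\) tiles are placed, and the final family has the stated properties.
\end{proof}

\section{The infinite packing and the threshold \texorpdfstring{\(m_0\)}{m0}}\label{sec:end}

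\textbf{Completing Step 4.} We return to the original unit of length. Multiplying all lengths by \(N\) multiplies weights by \(N\) and areas by \(N^2\).

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let \(m\ge10^{32}\), and put \(N_j=2^jm\) and \(M_j=\lfloor N_j^{1/5}\rfloor\). We construct, by induction on \(j\ge0\), a dissection of the square into the tiles with \(m\le n<N_j\) and a family \(\mathcal F_j\) of boxes such that
\begin{enumerate}[label=(\alph*)]
\item each box has width at most \(12/N_j\) or at least \(M_j/(2N_j)\);
\item \(\Phi(\mathcal F_j)\le6m^{-1/2}+100\sum_{i<j}N_i^{-1/5}\).
\end{enumerate}
The total area of \(\mathcal F_j\) is then \(A_{N_j}\).

Let \(\mathcal F_0\) consist of the square itself. By \eqref{eq:area}, its side lies between \(m^{-1/2}\) and \(\sqrt2\,m^{-1/2}\), so (a) and (b) hold.

Suppose that \(\mathcal F_j\) has been constructed. Since \(\sum_{i\ge0}2^{-i/5}<8\) and \(m^{1/5}>2.5\cdot10^6\), property (b) gives
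\[
\Phi(\mathcal F_j)+100N_j^{-1/5}\le6m^{-1/2}+800m^{-1/5}
<6\cdot10^{-16}+3.2\cdot10^{-4}<\frac1{2000}.
\]
In units of \(1/N_j\), this is \eqref{eq:hyp} with \(N=N_j\). Proposition~\ref{prop:stage} therefore places the tiles with \(N_j\le n<N_{j+1}\) and leaves a family \(\mathcal F_{j+1}\) satisfying (b). Each of its boxes has width at most \(6/N_j=12/N_{j+1}\) or at least \(M_j/(2N_j)\). As \(M_{j+1}\le2M_j\), the latter quantity is at least \(M_{j+1}/(2N_{j+1})\). This proves (a) and completes the induction.

No tile is moved once placed, so the stages together give a packing of all \(R_n\), \(n\ge m\). For every \(j\), the uncovered part of the square lies in the union of \(\mathcal F_j\), which has area \(A_{N_j}\le2/N_j\). It therefore has measure zero.
\end{proof}

This also proves Theorem~\ref{thm:main}. The threshold \(10^{32}\) has not been optimized. The argument needs the initial weight and the sum of its increments to be small, so it does not reach the original problem, in which \(m=1\).

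\end{document}
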